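\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
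\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\SPEC}{\mathbf{Spec}}
\DeclareMathOperator{\fract}{Frac}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\FML}{FML}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Elliptic varieties with stably non-trivial ML invariant]{Elliptic affine varieties with stably non-trivial Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 14E08, 14M20, 32Q56.\\
\mbox{\hspace{11pt}}{\it Key words}: $\GA$-action, Makar-Limanov invariant, flexible variety, Gromov ellipticity, algebraic torus, Grothendieck ring}

\begin{abstract}
We construct a smooth complex affine variety $X$ which is algebraically elliptic in the sense of Gromov, while the Makar-Limanov (ML) invariant of $X\times\AF^m$ is a polynomial ring in three variables for every $m\geq 0$. Hence ellipticity does not imply flexibility, even generically and after stabilization. The variety $X$ is a retract of a smooth flexible affine variety.

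The $\GA$-actions are obstructed by a class in the Grothendieck ring of varieties. This class is non-zero because a prime over $47$ in the $23$rd cyclotomic field is not principal. We deduce that the analog over an affine base of the Bogomolov--Karzhemanov--Kuyumzhiyan conjecture is false. The conjecture itself remains open.
\end{abstract}

\maketitle

\section*{Introduction}

This paper shows that an affine variety with a dominating algebraic spray need not acquire a trivial Makar-Limanov invariant, however many variables are adjoined. We first recall the notions involved.

Let $X=\spec A$ be a complex affine variety. Its Makar-Limanov invariant $\ML(X)\subseteq A$ consists of the regular functions fixed by all $\GA$-actions on $X$. Liendo \cite{Lie10} introduced the field $\FML(X)$ of rational functions with the same property, and conjectured that $\FML(X)=\CC$ forces $X$ to be rational. By \cite{AFKKZ13}, $\FML(X)=\CC$ holds exactly when the $\GA$-actions generate a group with an open orbit, and then $X$ is unirational. A smooth $X$ is called \emph{flexible} if this group is transitive. Popov \cite{Pop13} found flexible homogeneous spaces that are not stably rational. So Liendo's conjecture fails, and one is left with the problem of finding what the triviality of the FML invariant does mean.

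The natural setting for this problem is the stable one, since a cylinder $X\times\AF^m$ can carry many more $\GA$-actions than $X$. The cylinder over the Koras--Russell threefold has trivial ML invariant \cite{Dub09} and is flexible \cite{Pol26}, and there are surfaces without $\GA$-actions whose $\AF^2$-cylinders have trivial ML invariant \cite{Dub19}. On the birational side, Bogomolov, Karzhemanov and Kuyumzhiyan \cite[Conjecture 1.4]{BKK13} expect that every unirational variety is stably birational to a flexible one.

On the biregular side, the natural necessary condition is Gromov's \emph{algebraic ellipticity} \cite{Gro89}, i.e., the existence of a dominating algebraic spray. If $X\times\AF^m$ is flexible then $X$ is elliptic, and stable flexibility is a standard source of sprays \cite{KKT18}. The converse would characterize the stably flexible varieties. It is an algebraic counterpart of the question of which Stein manifolds acquire Varolin's density property \cite{Var00} after multiplication by $\CC^m$.

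In Theorem \ref{main} we show that the converse is false, already at the generic point. We construct a smooth affine variety $X$ and a smooth surjection $(x_1,x_2,x_3):X\to\AF^3$ such that $X$ is a retract of a smooth flexible affine variety, in particular elliptic, and
$$\ML(X\times\AF^m)=\CC[x_1,x_2,x_3]\qquad\mbox{for all }m\geq0\,.$$
Like Popov's examples, the fibers of $X\to\AF^3$ are homogeneous spaces.

No obstruction that passes to retracts can prove such a statement. We use instead the Grothendieck ring of varieties modulo the affine line. Theorem \ref{obstruction} says that a $\GA$-action moving the base forces the class of a smooth model, proper over the base, to vanish. The criterion does not depend on the number of added variables, and its proof uses the presentation of a $\GM$-variety by a $\QQ$-divisor.

The use of this ring for stable birational questions is due to Larsen and Lunts \cite{LL03}, and alternating sums of boundary strata come from Nicaise and Shinder \cite{NS19} and Kontsevich and Tschinkel \cite{KT19}. The arithmetic input is Swan's ideal \cite{Swa69}, which gives a torus that is retract rational \cite{Sal84} but not stably rational. The closest earlier work is \cite{Ret26}, where the motivic volume separates retract rationality from stable rationality over $\CC$. From there we take the idea of telling two strata apart by their generic fibers over a base that birational maps must preserve.

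The paper is organized as follows. Section 1 collects what we need on $\GA$-actions, sprays and the Grothendieck ring. In Section 2 we prove the criterion. In Section 3 we construct $X$ and show that it is elliptic. In Section 4 we compute the ML invariant of its cylinders. Section 5 discusses the conjecture of \cite{BKK13}, which we do not settle.

All varieties are defined over $\CC$.

\section{Preliminaries}

\subsection{Locally nilpotent derivations and sprays}

The $\GA$-actions on an affine variety $X=\spec A$ correspond to the locally nilpotent derivations (LNDs) of $A$, and
$$\ML(X)=\bigcap_\partial\ker\partial\,,\qquad \FML(X)=\bigcap_\partial\fract(\ker\partial)\,,$$
where $\partial$ runs over all LNDs. We use two standard facts, see \cite{Fre06}.

\begin{lemma}\label{LND}
Let $A$ be a finitely generated domain over $\CC$.
\begin{enumerate}[(i)]
\item If $\partial\neq0$ is an LND on $A$ and $L=\fract(\ker\partial)$, then there is $t\in\fract A$, transcendental over $L$, such that $A\subseteq L[t]$ and $\partial=d/dt$.
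\item If $\partial$ is an LND on a localization $A_h$, then $\partial h=0$, and $h^k\partial$ restricts to an LND on $A$ for $k\gg0$.
\end{enumerate}
\end{lemma}

A smooth affine variety is flexible if and only if the LNDs span the tangent space at every point \cite{AFKKZ13}. Finitely many of them then suffice.

\begin{definition}
A smooth variety $X$ is \emph{elliptic} if there are a vector bundle $E\to X$ and a morphism $s:E\to X$ such that, for every $x\in X$, the restriction $s|_{E_x}$ sends $0$ to $x$ and has surjective differential at $0$. A variety $X$ is a \emph{retract} of $X'$ if there are morphisms $i:X\to X'$ and $r:X'\to X$ with $r\circ i=\mathrm{id}_X$.
\end{definition}

\begin{lemma}\label{retract-ell}
A smooth retract of a smooth flexible affine variety is elliptic.
\end{lemma}

\begin{proof}
Let $\partial_1,\dots,\partial_k$ be LNDs spanning all tangent spaces of $X'$. On $E=X\times\AF^k$ take $s(x,\xi)=r\big(\exp(\xi_1\partial_1)\cdots\exp(\xi_k\partial_k)\,i(x)\big)$.
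\end{proof}

\subsection{Cylinders}

An \emph{open cylinder} in a variety $W$ is an open subset together with an isomorphism onto $U_0\times\AF^1$, where $U_0$ is affine. We say that a smooth variety $W$ has \emph{enough cylinders} if, at each point, the tangent space is spanned by the $\AF^1$-directions of the open cylinders containing that point. A variety covered by open subsets with enough cylinders has enough cylinders. The next lemma is in the spirit of \cite{Gro89,KKT18}.

\begin{lemma}\label{cyl}
\begin{enumerate}[(i)]
\item The complement in $\AF^N$ of a closed subset of codimension at least $2$ has enough cylinders.
\item If $W$ has enough cylinders, then so does any torsor over $W$ under a vector bundle.
\item If $W$ is affine and has enough cylinders, then $W\times\AF^r$ is flexible for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A general line through a given point of the complement misses the closure in $\PP^N$ of the removed subset. The same then holds for all parallel lines in a Zariski neighborhood.

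(ii) By Lindel's theorem \cite{Lin81}, a vector bundle on $U_0\times\AF^1$, with $U_0$ smooth affine, is pulled back from $U_0$. Torsors under it are trivial because the base is affine. Shrinking $U_0$ around a given point, we find that the total space contains $U_0\times\AF^1\times\AF^k$ as an open subset.

(iii) Finitely many open cylinders suffice to span all tangent spaces. Let $U=U_0\times\AF^1$ be one of them, and let $h_1,\dots,h_r$ generate the ideal of $W\setminus U$, with the same $r$ for all these cylinders. Consider the function $h=\sum h_iw_i$ on $W\times\AF^r$. We have $\{h\neq0\}\simeq\{h=1\}\times\GM$ over $U$, and $\{h=1\}$ is a torsor over $U$ under a vector bundle. As in (ii), this torsor is pulled back from $U_0$. Hence the translation on $U$ lifts to a $\GA$-action on $\{h\neq 0\}$. By Lemma \ref{LND} (ii), multiplying its derivation by a power of $h$ gives an LND on $W\times\AF^r$.

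For any $y\in W$ and general $w$, the LNDs so obtained, together with the $\partial/\partial w_i$, span the tangent space at $(y,w)$. Conjugating by translations of $\AF^r$ takes care of the remaining points.
\end{proof}

\subsection{The Grothendieck ring modulo the affine line}

We let $\LL$ be the class of $\AF^1$ in the Grothendieck ring $K_0(\mathrm{Var}_\CC)$. In the sequel $[Y]$ always denotes the class of $Y$ in the quotient $K_0(\mathrm{Var}_\CC)/(\LL)$. Thus $[\PP^k]=1$ and $[\GM]=-1$.

\begin{theorem}[\cite{LL03}]\label{LL}
The group $K_0(\mathrm{Var}_\CC)/(\LL)$ is free abelian on the stable birational classes of irreducible varieties. The class $[Y]$ of a smooth irreducible projective variety is the basis element given by $Y$.
\end{theorem}

We call a variety \emph{locally toric} if it is covered by Zariski open subsets admitting smooth morphisms to normal toric varieties. The following lemma is well known, cf.\ \cite{NS19}.

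\begin{lemma}\label{class}
\begin{enumerate}[(i)]
\item Let $Y_1$ and $Y_2$ be smooth varieties, proper over a variety $B$ and birational over $B$. Then the preimages in $Y_1$ and $Y_2$ of any locally closed subset of $B$ have the same class. In particular $[Y_1]=[Y_2]$.
\item If $Y$ is locally toric and $Y'\to Y$ is a resolution, then $[Y']=[Y]$.
\item The quotient of a smooth quasiprojective variety by a group of prime order is locally toric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By weak factorization \cite{AKMW02}, $Y_1$ and $Y_2$ are joined by blow-ups and blow-downs over $B$ with smooth centers. Each of them replaces the center by a projective bundle over it, or conversely.

(ii) By (i) and additivity, we may assume that $Y'\to Y$ is pulled back from a toric resolution, and it suffices to compare classes over locally closed subsets lying over a single orbit. Over the orbit of a cone $\sigma$, the toric resolution is a disjoint union of trivial bundles with fibers $\GM^{\dim\sigma-\dim\sigma'}$. Here $\sigma'$ runs over the cones of the subdivision whose relative interior lies in that of $\sigma$. Taking Euler characteristics with compact support of these relative interiors gives $\sum_{\sigma'}(-1)^{\dim\sigma-\dim\sigma'}=1$.

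(iii) The quotient is smooth away from the fixed points. At a fixed point, semi-invariant local coordinates give an equivariant \'etale map to the tangent representation. The induced map of quotients is \'etale at that point, and its target is toric.
\end{proof}

\section{An obstruction to $\GA$-actions on cylinders}

Two varieties $Z$ and $Y$ with morphisms to $\AF^n$ are \emph{stably birational over $\AF^n$} if $Z\times\PP^a$ and $Y\times\PP^b$ are birational over $\AF^n$ for some $a$ and $b$.

\begin{theorem}\label{obstruction}
Let $Z$ be an affine variety and let $x=(x_1,\dots,x_n):Z\to\AF^n$ be a morphism. Let $Y$ be a smooth variety, proper over $\AF^n$ and stably birational to $Z$ over $\AF^n$. If $[Y]\neq0$, then $x_1,\dots,x_n\in\ML(Z)$.
\end{theorem}

\begin{proof}
Assume that some LND on $Z$ does not annihilate all the $x_i$. We show that $[Y]=0$. Replacing $Z$ by $Z\times\AF^a$ and $Y$ by $Y\times\PP^b$, we may suppose that both have the same function field $K$. By Lemma \ref{LND} (i) we have $K=L(t)$ and $x_i=\varphi_i(t)$, where the polynomials $\varphi_i\in L[t]$ are not all constant. Let $d$ be the largest of their degrees.

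We let
$$B=\AF^n\times(\AF^{nd}\setminus\{0\})$$
be the variety of non-constant polynomial maps $\AF^1\to\AF^n$ of degree at most $d$ in a variable $\xi$. The first factor records the constant terms. With a new variable $s$, write
\begin{equation}\label{taylor}
\varphi_i(t+s\xi)=x_i+\sum_{j=1}^d a_{ij}\,s^j\xi^j,\qquad a_{ij}\in K\,.
\end{equation}
This defines a $K(s)$-point of $B$. We construct two models of $K(s)$ that are proper over $B$ and compare their classes.

\emph{The first model.} The group $\GA$ acts on $B$ by $\xi\mapsto\xi+c$. This action has no fixed point, since a non-constant polynomial is not periodic. Let $V$ be a projective model of $L$. Over a suitable dense open $V_0\subseteq V$, formula \eqref{taylor} gives a morphism
$$V_0\times\AF^1\times\GM\longrightarrow V\times B,\qquad (v,t,s)\longmapsto\big(v,\varphi_v(t+s\xi)\big)\,.$$
It is equivariant for the action $(v,t,s)\mapsto(v,t+cs,s)$. It has finite fibers, because only finitely many affine substitutions preserve a non-constant polynomial.

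The normalization in $K(s)$ of the closure of its image is therefore a $\GA$-variety, proper and equivariant over $B$. Let $Y'$ be an equivariant resolution of it. Then $\GA$ acts on $Y'$ without fixed points. By Rosenlicht's theorem, every invariant irreducible subvariety of $Y'$ contains a dense invariant open subset of the form $U_0\times\AF^1$. Noetherian induction yields
$$[Y']=0\,.$$

\emph{The second model.} Let $e=d!$. Blowing up $Y$, which does not change $[Y]$, we may assume that the fractional ideal generated by the functions $a_{ij}^{e/j}$ is $\OO_Y(eD)$, for a $\QQ$-divisor $D$ with simple normal crossing support. Consider the $\GM$-variety
$$S=\SPEC_Y\ \bigoplus_{j\in\ZZ}\OO_Y(\lfloor jD\rfloor)\,s^j\,,$$
whose function field is $K(s)$, cf.\ \cite{Dem88}. Since $\divi(a_{ij})+jD\geq0$ whenever $a_{ij}\ne0$, the functions $a_{ij}s^j$ are regular on $S$. Near any point of $Y$, one of the $a_{ij}^{e/j}$ generates $\OO_Y(eD)$, and then $a_{ij}s^j$ is invertible over that neighborhood. Thus \eqref{taylor} defines a morphism $S\to B$.

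We claim that this morphism is proper. Let $\nu$ be a valuation of $K(s)$ with a center on $B$. This means that $\nu(x_i)\geq0$ for all $i$ and $\min_{i,j}\nu(a_{ij}s^j)=0$. Since $Y$ is proper over $\AF^n$, the valuation $\nu$ has a center on $Y$. If $u$ generates $\OO_Y(eD)$ near this center, then $\nu(us^e)=0$. For a local section $b$ of $\OO_Y(\lfloor jD\rfloor)$ we have $(bs^j)^e\in\OO_Y\cdot(us^e)^j$, and so $\nu(bs^j)\geq0$. Hence $\nu$ has a center on $S$, proving the claim.

Local equations for the components of $D$ define a smooth morphism from an open subset of $Y$ to an affine space, and $S$ is the pullback of a toric variety along it. So $S$ is locally toric, and Lemma \ref{class} (i) and (ii) give $[S]=[Y']$. On the other hand, stratify $Y$ by the components of $D$. The reduced preimage in $S$ of each stratum is a torsor under the quotient of $\GM$ by a finite subgroup, hence a Zariski locally trivial $\GM$-bundle. Therefore $[S]=-[Y]$, and $[Y]=0$.
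\end{proof}

\begin{remark}
The proof uses that a general point of $Z$ lies on exactly one orbit. For a family of affine lines that merely covers $Z$, such as one coming from a spray, $L(t)$ is only an extension of $K$, and nothing follows about $[Y]$.
\end{remark}

\section{A family of homogeneous spaces}

In this section we construct the variety $X$. We let $p=23$, we let $\zeta$ be a primitive $p$-th root of unity, and we let $\Gamma=\langle\gamma\rangle$ be a cyclic group of order $p$. Following Swan \cite{Swa69}, we consider the ideal
$$M=(47,\gamma-2)\subseteq\ZZ[\Gamma]\,.$$

\begin{lemma}\label{swan}
There is a $\ZZ[\Gamma]$-module $M'$ with $M\oplus M'\simeq\ZZ[\Gamma]^2$. There are no finitely generated permutation modules $P_1,P_2$ with $M\oplus P_1\simeq P_2$.
\end{lemma}

\begin{proof}
Since $47$ divides $2^{23}-1$, the ideal $M$ has index $47$. The ring $\ZZ_{(47)}[\Gamma]$ is regular of dimension 1. Hence $M$ is locally principal and so projective. As it has two generators, the first assertion follows.

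A permutation module is a sum of copies of $\ZZ$ and $\ZZ[\Gamma]$. Suppose that $M\oplus P_1\simeq P_2$. Tensoring with $\ZZ[\zeta]$ and dividing by the torsion shows that the ideal $(47,\zeta-2)$ of $\ZZ[\zeta]$ is stably free, hence principal. The relative norm of a generator is then an integer of $\QQ(\sqrt{-23})$ of norm $47$. This is impossible, because $a^2+23b^2=188$ has no solution in integers.
\end{proof}

On $\AF^3=\spec\CC[x_1,x_2,x_3]$ we let
$$g=x_1^3+x_2^3+x_3^3\qquad\mbox{and}\qquad f=(g-1)(g+1)^{p-1}x_1x_2^{p-1}\,.$$
The algebra $R=\CC[x_1,x_2,x_3][w]/(w^p-f)$ is a domain, free of rank $p$ over $\CC[x_1,x_2,x_3]$, and $\Gamma$ acts on it by $\gamma(w)=\zeta w$.

For a quasiprojective variety $V$ we let $\Res V$ be the Weil restriction of $V\times\spec R$ to $\AF^3$. Its points in a $\CC[x_1,x_2,x_3]$-algebra $A$ are the points of $V$ in $A\otimes R$. It is quasiprojective, it is affine if $V$ is affine, and it is smooth over $\AF^3$ if $V$ is smooth, see \cite[\S7.6]{BLR90} and \cite[A.5]{CGP15}. Note that $\Res\AF^k=\AF^3\times\AF^{pk}$. We put
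$$\cG=\Res\SL_2,\qquad \cT=\Res\GM,\qquad \cQ=\Res(\SL_2/\GM)\,,$$
$$\cV_k=\Res(\AF^k\setminus\{0\}),\qquad \cP_k=\Res\PP^{k-1}\,,$$
where $\GM\subseteq\SL_2$ is the diagonal torus. Powers of these schemes are taken over $\AF^3$.

The maps $\cG\to\cQ$ and $\cV_k\to\cP_k$ are Zariski locally trivial $\cT$-torsors. Indeed, if $A$ is local then $A\otimes R$ is semilocal, so every $\GM$-torsor over it is trivial.

The group $\Gamma$ acts on the commutative group scheme $\cT$. For a finitely generated projective module $N$ we let $\cT_N=\Hom_{\ZZ[\Gamma]}(N,\cT)$. A decomposition as in Lemma \ref{swan} gives
$$\cT^2=\cT_M\times_{\AF^3}\cT_{M'}\,,$$
so both factors are smooth affine group schemes over $\AF^3$. The generic fiber of $\cT_M$ is the torus with character lattice $M$ split by $\fract R$.

\begin{definition}\label{defX}
We let $X=\cG^2/\cT_{M'}$. In other words, $X$ is the $\cT_M$-torsor over $\cQ^2$ induced from $\cG^2\to\cQ^2$ by the projection $\cT^2\to\cT_M$.
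\end{definition}

The variety $X$ is affine, being affine over $\cQ^2$. The morphism $X\to\AF^3$ is smooth, has connected fibers of dimension $5p$, and has a section given by the identity of $\cG^2$. The torsor $X\to\cQ^2$ is Zariski locally trivial, and $\cQ$ contains $\Res\AF^2$ as an open subset. Hence
\begin{equation}\label{birX}
X\ \mbox{ is birational over $\AF^3$ to }\ \cT_M\times\AF^{4p}\,.
\end{equation}

\begin{proposition}\label{ell}
The variety $X$ is a retract of a smooth flexible affine variety. In particular, $X$ is elliptic.
\end{proposition}

\begin{proof}
We first note that $\cG^2$ has enough cylinders. The complement of $\cV_2$ in $\Res\AF^2$ is the image of a subbundle of codimension 2 under the finite map $\spec R\times\AF^{2p}\to\Res\AF^2$. So $\cV_2^2$ is an affine space with a closed subset of codimension 2 removed. Taking first columns makes $\cG^2$ a torsor over $\cV_2^2$ under the vector bundle $(\Res\GA)^2$. Now Lemma \ref{cyl} (i) and (ii) apply.

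The $\cT_{M'}$-torsor $\cG^2\to X$ induces a $\cT^2$-torsor on $X$, i.e., a pair of invertible modules over $\OO(X)\otimes R$. For some $k$, the duals of both modules are generated by $k$ elements. A choice of generators is a $\cT_{M'}$-equivariant morphism $\psi:\cG^2\to\cV_k^2$ over $\AF^3$.

Let $\cT^2$ act on $\cG^2$ through its projection to $\cT_{M'}$, and form the associated bundle
$$W=(\cG^2\times_{\AF^3}\cV_k^2)/\cT^2\longrightarrow\cP_k^2\,.$$
It is a smooth quasiprojective variety. The first projection induces a morphism $W\to X$, and $z\mapsto(z,\psi(z))$ induces a section of it.

For a hyperplane $\Pi\subseteq\PP^{k-1}$, the torsor $\cV_k\to\cP_k$ is trivial over the open subset $\Res(\PP^{k-1}\setminus\Pi)\simeq\AF^3\times\AF^{p(k-1)}$. The squares of these open subsets cover $\cP_k^2$, because a general hyperplane avoids any given finite set. Thus $W$ is covered by copies of $\cG^2\times\AF^{2p(k-1)}$, and so has enough cylinders.

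By Jouanolou's lemma \cite{Jou73} there is a torsor $W'\to W$ under a vector bundle with $W'$ affine. The section $X\to W$ lifts to $W'$ since $X$ is affine. Therefore $X$ is a retract of $W'\times\AF^r$, which is flexible for suitable $r$ by Lemma \ref{cyl} (ii) and (iii). The last assertion follows from Lemma \ref{retract-ell}.
\end{proof}

\section{The ML invariant of the cylinders}

We can now prove our main result.

\begin{theorem}\label{main}
The smooth affine variety $X$ of Definition \ref{defX} is elliptic, and is a retract of a smooth flexible affine variety. For every $m\geq0$ we have
$$\ML(X\times\AF^m)=\CC[x_1,x_2,x_3]\qquad\mbox{and}\qquad\FML(X\times\AF^m)=\CC(x_1,x_2,x_3)\,.$$
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{ell}.

Left multiplication by elementary matrices with entries $cw^j$, where $c\in\CC$ and $0\leq j<p$, defines $\GA$-actions on $X$. Over a general point of $\AF^3$ they generate the group $\SL_2^{2p}$, which is transitive on the fiber of $X$. Using also the translations of $\AF^m$, we get $\FML(X\times\AF^m)\subseteq\CC(x_1,x_2,x_3)$. Since $X\to\AF^3$ has a section, this gives $\ML(X\times\AF^m)\subseteq\CC[x_1,x_2,x_3]$.

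Let $Y$ be a smooth birational model of $\cT_M$, proper over $\AF^3$. By \eqref{birX}, $X\times\AF^m$ is stably birational to $Y$ over $\AF^3$. Lemmas \ref{formula} and \ref{distinct} below show that $[Y]\neq0$. The opposite inclusions now follow from Theorem \ref{obstruction}.
\end{proof}

Let us introduce some notation. We let $\TT=\spec\CC[M]$, a torus with an action of $\Gamma$, and we fix a smooth projective toric compactification $\overline\TT$ to which the action extends \cite{CTHS05}.

Let $V$ be an irreducible variety and let $\chi\in\CC(V)^*$ be a function that is not a $p$-th power. Let $\widetilde V$ be a projective model of $\CC(V)(\sqrt[p]{\chi})$ on which $\gamma$ acts, multiplying $\sqrt[p]{\chi}$ by $\zeta$. We write $\langle V,\chi\rangle$ for the stable birational class of $(\widetilde V\times\overline\TT)/\Gamma$, viewed as a basis element in Theorem \ref{LL}. This is the class of the total space of the torus over $\CC(V)$ with character lattice $M$ split by $\CC(\widetilde V)$.

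From now on we take
$$\chi=\frac{g-1}{g+1}\cdot\frac{x_1}{x_2}\,.$$
It differs from $f$ by a $p$-th power, so $\cT_M$ has the stable birational class $\langle\PP^3,\chi\rangle$. We let $H=\{x_0=0\}\subseteq\PP^3$ be the plane at infinity, and $C=\{g=0\}\subseteq H$ be the Fermat cubic curve. Finally, we let $Q$ be a smooth projective model of $(\AF^1\times\TT)/\Gamma$, where $\gamma$ acts on $\AF^1$ by $\zeta$. The variety $Q$ is unirational.

\begin{lemma}\label{formula}
For a smooth birational model $Y$ of $\cT_M$, proper over $\AF^3$,
$$[Y]=\langle\PP^3,\chi\rangle-\langle H,x_1/x_2\rangle+\langle C,x_1/x_2\rangle-[C\times Q]\,.$$
\end{lemma}

\begin{proof}
The divisor of $\chi$ on $\PP^3$ is supported on the two planes $x_1=0$ and $x_2=0$ and the two smooth cubics $g=\pm x_0^3$. Away from $C$, these surfaces and $H$ form a simple normal crossing divisor. Each of the two planes meets $C$ transversally in three points, and these six points are distinct.

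Near a point of $C$ we can use the dehomogenizations of $x_0$ and $g$ as two local coordinates. At the six points we take $x_1$ or $x_2$ as the third one. The two cubics have contact of order 3 along $C$. We blow up $C$, and then twice the intersection of the strict transforms of the cubics. This yields a smooth projective compactification $P$ of $\AF^3$ whose boundary is a chain
$$H\cup E_1\cup E_2\cup E_3\,.$$
Each $E_i$ is a $\PP^1$-bundle over $C$. The three double curves $H\cap E_1$, $E_1\cap E_2$ and $E_2\cap E_3$ are copies of $C$, and there are no triple points. The boundary and the divisor of $\chi$ together have simple normal crossings on $P$.

The function $g$ on $\AF^3$ has poles of orders $3$, $2$, $1$ along $H$, $E_1$, $E_2$, and it restricts to a coordinate on the fibers of $E_3\to C$. Hence no boundary component occurs in the divisor of $\chi$. Moreover, $\chi$ restricts to $x_1/x_2$ on $H$, on $E_1$, on $E_2$ and on the three double curves.

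Let $\widetilde P$ be the functorial resolution of the normalization of $P$ in $\fract R$. It carries an action of $\Gamma$. \'Etale locally, this normalization is a product of a toric variety and an affine space, with the boundary given by coordinate hyperplanes of the second factor. The resolution respects this product structure. So for each closed stratum $V$ of the boundary, and for $V=P$, the preimage $\widetilde V\subseteq\widetilde P$ is a smooth projective model of $\CC(V)(\sqrt[p]{\chi|_V})$.

Let $Y_0\subseteq(\widetilde P\times\overline\TT)/\Gamma$ be the preimage of $\AF^3$. It is proper over $\AF^3$ and birational to $\cT_M$ over $\AF^3$. By Lemma \ref{class} we have $[Y]=[Y_0]$, and also $[(\widetilde V\times\overline\TT)/\Gamma]=\langle V,\chi|_V\rangle$ for every $V$ as above. Inclusion and exclusion gives
$$[Y]=\langle P,\chi\rangle-\langle H,x_1/x_2\rangle-\sum_{i=1}^3\langle E_i,\chi|_{E_i}\rangle+3\,\langle C,x_1/x_2\rangle\,.$$

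For $i=1,2$ the function $\chi|_{E_i}$ is pulled back from $C$, so $\langle E_i,\chi|_{E_i}\rangle=\langle C,x_1/x_2\rangle$. For $i=3$ we have $\CC(E_3)=\CC(C)(g)=\CC(C)(\chi)$. Thus $\widetilde E_3$ is equivariantly birational to $C\times\AF^1$, with $\Gamma$ acting only on the second factor, and $\langle E_3,\chi|_{E_3}\rangle=[C\times Q]$. This proves the lemma.
\end{proof}

\begin{lemma}\label{distinct}
The basis element $\langle C,x_1/x_2\rangle$ differs from each of the other three in Lemma \ref{formula}. In particular, $[Y]\neq0$.
\end{lemma}

\begin{proof}
The varieties representing $\langle\PP^3,\chi\rangle$ and $\langle H,x_1/x_2\rangle$ are fibered over a rational base with rational general fibers. So they admit no dominant rational map to the elliptic curve $C$, and their classes differ from $\langle C,x_1/x_2\rangle$.

Assume that $(\widetilde C\times\overline\TT)/\Gamma$ is stably birational to $C\times Q$. After multiplication by projective spaces, both varieties are fibered over $C$ with unirational general fibers. Hence a birational map between them covers an automorphism of $C$. Composing with an automorphism of $C\times Q$, we may suppose that it covers the identity.

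Let $F=\CC(C)$. Passing to generic fibers, the twist of $\overline\TT$ by $\CC(\widetilde C)/F$ is stably birational to $Q_F$ over $F$. For smooth projective varieties that are stably birational over $F$, the geometric Picard groups become isomorphic as Galois modules after adding permutation modules \cite[Proposition 2.A.1]{CTS87}. The geometric Picard group of $Q_F$ is the lattice $\Pic Q$ with trivial action. Taking invariants under the absolute Galois group of $\CC(\widetilde C)$, we find permutation $\Gamma$-modules $P_1$ and $P_2$ with
$$\Pic\overline\TT\oplus P_1\simeq P_2\,.$$

The toric divisors of $\overline\TT$ form a permutation module $P_0$, and there is an exact sequence
$$0\to M\to P_0\to\Pic\overline\TT\to0\,.$$
It splits. Indeed, $\Pic\overline\TT$ is a lattice and $M$ is projective, so $\Hom_\ZZ(\Pic\overline\TT,M)$ is projective and its first cohomology vanishes. Therefore $M\oplus P_2\simeq P_0\oplus P_1$, contradicting Lemma \ref{swan}.
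\end{proof}

\begin{remark}
The choice of $M$ is essential. If we use instead the standard decomposition of $\ZZ[\Gamma]^2$ into two free summands, Definition \ref{defX} gives $\cG\times_{\AF^3}\cQ$. This variety is covered by copies of $\cG\times\AF^{2p}$, so one of its cylinders is flexible by Lemma \ref{cyl}.
\end{remark}

\section{Flexible birational models}

The conjecture of \cite{BKK13} predicts that every unirational function field has a flexible affine model after adjoining variables. One can ask for a version over an affine base, in which finitely many given functions are required to stay regular on the model. These functions must then become polynomial under some unirational parametrization, since the orbit of a point under a suitable product of $\GA$-actions provides one. This necessary condition is not sufficient, even on an elliptic variety.

\begin{corollary}\label{relative}
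There is a dominant morphism from an affine space to $X$. Nevertheless, every affine variety $Z$ with a morphism to $\AF^3$ that is stably birational to $X$ over $\AF^3$ satisfies $\CC[x_1,x_2,x_3]\subseteq\ML(Z)$.
\end{corollary}

\begin{proof}
The first assertion follows by restricting a spray to one fiber of its vector bundle. The second one follows from \eqref{birX}, Theorem \ref{obstruction} and Lemma \ref{distinct}.
\end{proof}

Corollary \ref{relative} applies to vector bundles over $X$, to the products of $X$ with arbitrary stably rational affine varieties, and to all non-empty affine open subsets of these. In particular, no non-empty affine open subset of $X$ has a cylinder with trivial ML invariant.

Corollary \ref{relative} does not disprove the conjecture of \cite{BKK13}. On a flexible model the functions $x_i$ might have poles along the orbits, and the proof of Theorem \ref{obstruction} needs them to be polynomial there. Two questions remain.

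\begin{question}
Replace $f$ by a general polynomial of large degree. Is $\cT_M$ stably birational to a flexible variety? It is unirational, being a retract of the rational variety $\cT^2$.
\end{question}

\begin{question}
Is there a smooth elliptic affine variety $X$ of positive dimension with $\ML(X\times\AF^m)=\OO(X)$ for all $m$? By Theorem \ref{obstruction}, it would suffice to find one with $[X]\neq0$.
\end{question}

\end{document}
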